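\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\PP{{\mathbb P}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\renewcommand\L{{\mathbb L}}
\newcommand\Z{{\mathbb Z}}
\newcommand\CC{{\mathcal C}}
\newcommand\DD{{\mathcal D}}
\newcommand\LL{{\mathcal L}}
\newcommand\norm{{\mathcal N}}
\newcommand\genus{{\mathbf g}}
\newcommand\height{{\mathrm h}}
\newcommand\disc{\operatorname{disc}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{A Short Proof of the Quantitative\\ Riemann Existence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bilu and Strambi bounded the height and the field of definition of a plane model of a covering of the projective line with algebraic branch points. We give a short proof of their theorem, with a smaller constant. The model is an isolated solution of a single discriminant identity, and isolated solutions are estimated by elementary elimination.
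\end{abstract}

\section{Introduction}

A branched covering of the sphere is a topological object, yet it can always be given by algebraic equations. This is the \textsl{Riemann Existence Theorem}, which we use in the following form (see, for instance,~\cite{De01}).

\begin{theorem}
\label{tret}
Every finite branched covering ${S\to\PP^1(\C)}$ by a closed connected oriented surface is isomorphic to a covering ${x\colon\CC(\C)\to\PP^1(\C)}$, where~$\CC$ is a smooth projective complex curve and ${x\in\C(\CC)}$.
\end{theorem}

When the branch points are algebraic, one may ask how large the equations have to be. Bilu and Strambi~\cite{BS10} answered this question, and the aim of this note is to prove their theorem in a simpler way. Below, $\height(\cdot)$ is the logarithmic affine height (see Subsection~\ref{ssnot}), and ${\height(\infty)=0}$.

\begin{theorem}
\label{tmain}
Consider a covering as in Theorem~\ref{tret}, of degree ${n\ge2}$, with~$S$ of genus~$\genus$ and with all branch points in a finite set ${M\subset\PP^1(\bar\Q)}$. Set
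$$
\K=\Q(M),\qquad h=\max_{\alpha\in M}\height(\alpha),\qquad
\Lambda=\bigl(2(\genus+1)n\bigr)^{8(\genus+1)n+2}.
$$
One can find a number field ${\L\supset\K}$, a curve~$\CC$ over~$\L$ and functions $x,y$ with ${\L(\CC)=\L(x,y)}$, having the following properties.
\begin{enumerate}
\item
The given covering is isomorphic to ${x\colon\CC(\C)\to\PP^1(\C)}$.
\item
We have ${f(x,y)=0}$ for an absolutely irreducible ${f\in\L[X,Y]}$ with
\begin{equation}
\label{epoly}
\deg_Xf=\genus+1,\qquad \deg_Yf=n,\qquad \height(f)\le\Lambda(h+1).
\end{equation}
\item
The field~$\L$ and its relative discriminant $\DD_{\L/\K}$ satisfy
\begin{equation}
\label{efield}
[\L:\K]\le\Lambda,\qquad
\frac{\log\norm_{\K/\Q}\DD_{\L/\K}}{[\L:\Q]}\le\Lambda(h+1).
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.2]{BS10}, except that the constant there is the larger number ${\bigl(2(\genus+1)n^2\bigr)^{10\genus n+12n}}$. The theorem serves in Diophantine analysis, where a covering is often known only through its degree and its branch points; see~\cite{BSS}.

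We keep the general plan of~\cite{BS10}, which goes back to Zverovich~\cite{Zv87}: take for~$y$ a function with a single pole, of order ${\genus+1}$, and write algebraic equations, involving the discriminant, for the coefficients of the relation between~$x$ and~$y$. The difficulty is that the discriminant has roots other than the branch points, and one must make sure that another solution of the equations does not ramify over them. In~\cite{BS10} this is done by taking the initial coefficients of Puiseux series as further unknowns. Six exceptional algebraic sets are then removed, and what remains is shown to be finite.

Our observation is that none of this is needed if one looks only at solutions \textsl{close to the given one}. We prescribe the multiplicities of the roots of the discriminant. Then each root may move a little but cannot split, so the monodromy does not change, and a nearby solution describes the same covering. Hence the given solution is isolated, and this suffices to estimate it. The underlying principle is classical; compare Zariski's discriminant criterion for equisingularity~\cite{Za65}.

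For the estimate, \cite{BS10} relies on the arithmetic B\'ezout inequality in the form given in~\cite{KPS01}. We use instead a direct argument with one determinant, adapted from Canny's generalised characteristic polynomial~\cite{Ca90}. Apart from Theorem~\ref{tret} and textbook facts, the only result we quote is Silverman's inequality for the discriminant of a number field.

Like the original bound, ours is exponential in~$n$. Javanpeykar~\cite{Ja14} used Arakelov theory to obtain bounds polynomial in~$n$ for the Faltings height and related invariants of~$\CC$. They do not concern a plane model, and they are far from linear in~$h$.

Section~\ref{siso} treats isolated solutions in general. Theorem~\ref{tmain} is proved in Sections~\ref{snorm}--\ref{sest}, and Section~\ref{szv} compares our equations with those of Zverovich.

\subsection{Notation}
\label{ssnot}

We view~$\bar\Q$ as a subfield of~$\C$. The absolute values $|\cdot|_v$ of a number field~$\K$ extend the standard ones of~$\Q$, and ${\nu_v=[\K_v:\Q_v]/[\K:\Q]}$. The height of ${\zeta\in\K^N}$ is
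$$
\height(\zeta)=\sum_v\nu_v\log\max\{1,|\zeta_1|_v,\ldots,|\zeta_N|_v\},
$$
and the height of a polynomial is that of its vector of coefficients.

For a polynomial, or a finite family of polynomials, over~$\K$, we denote by $\|\cdot\|_v$ the sum of the $v$-adic absolute values of all the coefficients if~$v$ is archimedean, and their maximum otherwise. This norm is submultiplicative. Consequently, the norm of a determinant is at most the product of the norms of its rows.

\section{Heights of Isolated Solutions}
\label{siso}

\begin{proposition}
\label{piso}
Let~$\K$ be a number field and let ${p=(p_1,\ldots,p_k)}$ be a family of polynomials in $\K[Z_1,\ldots,Z_N]$, of degrees less than~$d$. Put
$$
E_v=\max\{1,\|p\|_v\},\qquad H=\sum_v\nu_v\log E_v .
$$
If ${\zeta\in\C^N}$ is an isolated point of the set of common zeros of the~$p_j$, then ${\zeta\in\bar\Q^N}$ and
$$
[\K(\zeta):\K]\le d^N,\qquad \height(\zeta)\le N^2d^{N+1}(H+1).
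$$
\end{proposition}

\begin{proof}
Take $Nk$ new indeterminates ${C=(C_{ij})}$, put ${q_i=\sum_jC_{ij}p_j}$, and consider the relations
\begin{equation}
\label{eaux}
Z_i^d=q_i(C,Z)\qquad(i=1,\ldots,N).
\end{equation}
Call a monomial~$Z^a$ \textsl{reduced} if all its exponents are less than~$d$. Modulo~(\ref{eaux}), every monomial in~$Z$ of degree~$e$ equals a $\K[C]$-linear combination of reduced monomials whose norm is at most~$E_v^e$ for every~$v$. This follows by induction on~$e$, because replacing~$Z_i^d$ by~$q_i$ lowers the degree in~$Z$, and ${\|q_i\|_v\le E_v}$.

Fix a linear form $\lambda(Z)$ with integer coefficients. Reducing its products with the~$d^N$ reduced monomials, we obtain a square matrix $A(C)$ such that ${\lambda Z^a=\sum_bA_{ab}(C)Z^b}$ modulo~(\ref{eaux}). Put
$$
\chi(C,T)=\det\bigl(T\cdot\mathrm{Id}-A(C)\bigr).
$$
If a complex point $(c,z)$ satisfies~(\ref{eaux}), then $(z^a)_a$ is an eigenvector of $A(c)$ with eigenvalue $\lambda(z)$; it is non-zero since ${z^0=1}$. Thus ${\chi(c,\lambda(z))=0}$.

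Let~$s$ be the total degree of~$\chi$ in~$C$, and let ${\chi_0\ne0}$ be the part of~$\chi$ of degree~$s$ in~$C$. We claim that
\begin{equation}
\label{etop}
\chi_0\bigl(c,\lambda(\zeta)\bigr)=0\qquad\text{for all }c\in\C^{Nk}.
\end{equation}
Choose a Zariski open set ${U\subset\C^N}$ in which~$\zeta$ is the only zero of~$p$, and let
$$
W=\bigl\{(\eps,c,z)\in\C\times\C^{Nk}\times U:\ \eps z_i^d=q_i(c,z)\text{ for }i=1,\ldots,N\bigr\}.
$$
Since~$W$ is defined by~$N$ equations, all its components have dimension at least ${Nk+1}$. But ${W\cap\{\eps=0\}}$ has dimension at most~$Nk$: its fibre over ${z=\zeta}$ is~$\C^{Nk}$, and its fibre over any other ${z\in U}$ is a linear space of dimension ${Nk-N}$. Hence the points with ${\eps\ne0}$ are dense in~$W$. At such a point $(c/\eps,z)$ satisfies~(\ref{eaux}). Therefore the polynomial ${\eps^s\chi(c/\eps,\lambda(z))}$ vanishes on all of~$W$, and evaluating it at $(0,c,\zeta)$ gives~(\ref{etop}).

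View~$\chi_0$ as a polynomial in~$C$, and let ${R\in\K[T]}$ be one of its non-zero coefficients. Then ${\deg R\le d^N}$, and ${R(\lambda(\zeta))=0}$ by~(\ref{etop}). Taking ${\lambda=Z_i}$ shows that~$\zeta$ is algebraic. Taking~$\lambda$ such that $\lambda(\zeta)$ generates $\K(\zeta)$ over~$\K$ gives the bound for the degree.

Finally, let again ${\lambda=Z_i}$. The monomials $Z_iZ^a$ have degree at most~$Nd$, so the rows of $A(C)$ have norm at most~$E_v^{Nd}$. It follows that
$$
\|R\|_v\le\|\chi\|_v\le\bigl(2E_v^{Nd}\bigr)^{d^N},
$$
where the factor~$2$ can be omitted for non-archimedean~$v$. If~$R_0$ is the leading coefficient of~$R$, then ${\max\{1,|\zeta_i|_v\}\le\|R\|_v/|R_0|_v}$ for every extension of~$v$ to $\K(\zeta)$. The product formula now gives
$$
\height(\zeta_i)\le d^N(NdH+\log2),
$$
and it remains to sum over~$i$.
\end{proof}

We shall also need the following inequality of Silverman \cite[Theorem~2]{Si84}.

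\begin{lemma}
\label{lsil}
If~$\K$ is a number field, ${\zeta\in\bar\Q^N}$ and ${\L=\K(\zeta)}$, then
$$
\frac{\log\norm_{\K/\Q}\DD_{\L/\K}}{[\L:\Q]}\le2([\L:\K]-1)\height(\zeta)+\log[\L:\K].
$$
\end{lemma}

\section{Normalized Polynomials}
\label{snorm}

We begin the proof of Theorem~\ref{tmain}. Let~$\CC$ and~$x$ be the complex curve and the function given by Theorem~\ref{tret}, and put
$$
m=\genus+1,\qquad w=2mn,
$$
so that ${w\ge4}$ and ${\Lambda=w^{4w+2}}$.

As in~\cite{BS10}, we first move a convenient fibre to infinity. There are at most ${2\genus+2n-2}$ ramified points of~$x$ and at most ${\genus^3-\genus}$ Weierstrass points on~$\CC$. Hence none of them lies over a suitable integer ${\rho\ge0}$ with
\begin{equation}
\label{erho}
\rho+2\le\genus^3+\genus+2n\le w^3.
\end{equation}
The function ${t=(x-\rho)^{-1}}$ has~$n$ simple poles ${P_1,\ldots,P_n}$, and
\begin{equation}
\label{err}
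\dim\LL\bigl((m-1)P_j\bigr)=1,\qquad\dim\LL(mP_j)=2\qquad(j=1,\ldots,n).
\end{equation}
Its branch points ${\beta_1,\ldots,\beta_\mu}$ are of the form ${(\alpha-\rho)^{-1}}$ with ${\alpha\in M}$. They belong to~$\K$ and satisfy
\begin{equation}
\label{ebeta}
\height(\beta_i)\le h+\log(\rho+1)\le h+3\log w .
\end{equation}

For ${z\in\C(\CC)}$, let ${\phi_z\in\C(T)[Y]}$ be the characteristic polynomial of~$z$ over $\C(t)$, with~$T$ written for~$t$. Thus, for almost all ${a\in\C}$, the roots of $\phi_z(a,Y)$ are the values of~$z$ on the fibre $t^{-1}(a)$. Call a polynomial \textsl{normalized} if it has the form
\begin{equation}
\label{enorm}
Y^n+\sum_{j=0}^{n-1}\sum_{i=0}^m\theta_{ij}T^iY^j,\qquad
\theta_{m,n-1}=1,\quad\theta_{0,n-1}=0 .
\end{equation}

\begin{lemma}
\label{lnorm}
There are exactly~$n$ functions ${z\in\C(\CC)}$ such that~$\phi_z$ is normalized. For each of them,~$\phi_z$ is irreducible over $\C(T)$.
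\end{lemma}

\begin{proof}
We have ${\phi_z\in\C[T,Y]}$ if and only if~$z$ has no poles outside ${P_1,\ldots,P_n}$. For such a~$z$, let ${z_j\in\C((1/T))}$ be its expansion at~$P_j$, and let ${k_j\ge0}$ be the order of its pole there. Then ${\phi_z=\prod_j(Y-z_j)}$, and Gauss's lemma for the valuation at infinity gives
$$
\deg_T\phi_z=k_1+\cdots+k_n .
$$
If~$\phi_z$ is normalized, this sum is~$m$. Moreover, the trace ${z_1+\cdots+z_n}$ has degree~$m$, so some~$k_j$ is at least~$m$. Hence~$z$ is a non-constant element of some $\LL(mP_j)$.

Conversely, let~$z$ be a non-constant element of $\LL(mP_j)$. By~(\ref{err}), its pole has order exactly~$m$, so both~$\phi_z$ and the trace of~$z$ have degree~$m$ in~$T$. The non-constant elements of $\LL(mP_j)$ are the ${az+b}$ with ${a\ne0}$, and their traces are ${a\operatorname{Tr}z+nb}$. Exactly one choice of $(a,b)$ gives a normalized polynomial.

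Finally,~$z_j$ is the only expansion of~$z$ with a pole, so it is a simple root of~$\phi_z$. As~$\phi_z$ is a power of the minimal polynomial of~$z$, it is irreducible.
\end{proof}

Fix one of these~$n$ functions, call it~$y$, and write ${\phi=\phi_y}$. By the lemma, ${\C(\CC)=\C(t,y)}$.

\section{The Discriminant Equations}
\label{ssys}

The discriminant of~$\phi$ with respect to~$Y$ is a non-zero polynomial in~$T$, and it vanishes at the branch points of~$t$. Write
$$
\disc\phi=\delta\prod_{i=1}^r(T-\beta_i)^{\tau_i},
$$
where ${\beta_1,\ldots,\beta_r}$ are its distinct roots, the first~$\mu$ being the branch points. The discriminant is a form of degree ${2n-2}$ in the coefficients of a polynomial of degree~$n$, whence
\begin{equation}
\label{etau}
\mu\le r\le\tau_1+\cdots+\tau_r\le(2n-2)m\le w-2 .
\end{equation}

Let~$\Phi$ be the polynomial~(\ref{enorm}) with its ${n(m+1)-2}$ free coefficients replaced by unknowns~$\Theta$. With further unknowns~$\Delta$ and ${B_1,\ldots,B_r}$, our system is
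\begin{equation}
\label{esys}
\disc\Phi=\Delta\prod_{i=1}^r(T-B_i)^{\tau_i},\qquad
B_i=\beta_i\quad(i=1,\ldots,\mu).
\end{equation}
Here the first identity stands for the equations obtained by comparing the coefficients of the powers of~$T$. The system is defined over~$\K$. It has the complex solution ${\zeta=(\theta,\delta,\beta_1,\ldots,\beta_r)}$, where~$\theta$ is the vector of free coefficients of~$\phi$.

\begin{proposition}
\label{prigid}
The solution~$\zeta$ of~(\ref{esys}) is isolated.
\end{proposition}

\begin{proof}
Choose disjoint closed discs centred at ${\beta_1,\ldots,\beta_r}$, and a large closed disc containing them in its interior. Let~$A$ be the compact set left when the interiors of the small discs are removed from the large one.

Let ${\hat\zeta=(\hat\theta,\hat\delta,\hat\beta_1,\ldots,\hat\beta_r)}$ be a solution close to~$\zeta$, and let~$\hat\phi$ be the normalized polynomial with coefficients~$\hat\theta$. Then ${\hat\delta\ne0}$, and~$\hat\beta_i$ is interior to the $i$-th disc. Hence~$A$ is a deformation retract of
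$$
\Omega=\C\setminus\{\hat\beta_1,\ldots,\hat\beta_r\}.
$$
By~(\ref{esys}), the set~$\Omega$ contains no branch point of~$t$ and no root of $\disc\hat\phi$. So we have two unramified coverings of~$\Omega$ of degree~$n$, namely
$$
t^{-1}(\Omega)\qquad\text{and}\qquad
\Gamma=\{(a,b)\in\Omega\times\C:\ \hat\phi(a,b)=0\}.
$$

These coverings are isomorphic over~$A$. Indeed, for ${a\in A}$ the values of~$y$ on $t^{-1}(a)$ are the~$n$ distinct roots of $\phi(a,Y)$. By compactness, their mutual distances exceed~$2\eta$ for some ${\eta>0}$ independent of~$a$. If~$\hat\theta$ is close enough to~$\theta$, then Rouch\'e's theorem shows, uniformly for ${Q\in t^{-1}(A)}$, that $\hat\phi(t(Q),Y)$ has exactly one root $\hat y(Q)$ within distance~$\eta$ of $y(Q)$. The map ${Q\mapsto(t(Q),\hat y(Q))}$ is continuous and bijective on fibres, so it is the required isomorphism.

Since ${\pi_1(A)\to\pi_1(\Omega)}$ is bijective, this isomorphism extends over~$\Omega$. In other words,~$\hat y$ extends to a continuous function on $t^{-1}(\Omega)$ whose values on each fibre $t^{-1}(a)$ are the~$n$ roots of $\hat\phi(a,Y)$. It is holomorphic by the implicit function theorem. As~$\hat\phi$ is monic in~$Y$, we have ${\hat y=O(1+|t|^m)}$, so~$\hat y$ is meromorphic on~$\CC$. Thus ${\hat y\in\C(\CC)}$ and ${\hat\phi=\phi_{\hat y}}$.

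Lemma~\ref{lnorm} leaves at most~$n$ possibilities for~$\hat\phi$. Hence ${\hat\phi=\phi}$ once~$\hat\zeta$ is close enough to~$\zeta$. Then ${\hat\delta=\delta}$, and ${\hat\beta_i=\beta_i}$ because $\disc\phi$ has only one root in the $i$-th disc.
\end{proof}

\section{The Estimates}
\label{sest}

We apply Proposition~\ref{piso} to the family~$p$ of equations~(\ref{esys}). By~(\ref{etau}), their degrees are less than~$w$, and the number of unknowns is
$$
N=n(m+1)-1+r\le2w-3 .
$$

Let~$v$ be archimedean. Then ${\|\Phi\|_v=n(m+1)\le w}$ and ${\|\Phi'_Y\|_v\le w^2}$, so Sylvester's determinant gives ${\|\disc\Phi\|_v\le w^{n-1}w^{2n}\le w^{3w/2}}$. The right-hand side of the first identity in~(\ref{esys}) has norm at most~$2^w$. Writing ${b_v=\max\{1,|\beta_1|_v,\ldots,|\beta_\mu|_v\}}$, we obtain
$$
\|p\|_v\le w^{3w/2}+2^w+2wb_v\le w^{2w}b_v .
$$
For non-archimedean~$v$ we have simply ${\|p\|_v\le b_v}$. Together with~(\ref{ebeta}) and~(\ref{etau}), this yields
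$$
H+1\le2w\log w+w(h+3\log w)+1\le w^3(h+1).
$$
By Propositions~\ref{prigid} and~\ref{piso}, the field ${\L=\K(\zeta)}$ is a number field, and
\begin{equation}
\label{ezeta}
[\L:\K]\le w^{2w-3},\qquad
\height(\phi)\le\height(\zeta)\le w^{2w+4}(h+1).
\end{equation}
Lemma~\ref{lsil} then gives
$$
\frac{\log\norm_{\K/\Q}\DD_{\L/\K}}{[\L:\Q]}\le3w^{4w+1}(h+1)\le\Lambda(h+1),
$$
and~(\ref{efield}) is proved.

It remains to return from~$t$ to~$x$. Put
$$
f(X,Y)=(X-\rho)^m\phi\bigl((X-\rho)^{-1},Y\bigr)\in\L[X,Y].
$$
Then ${f(x,y)=0}$, ${\deg_Xf=m}$ and ${\deg_Yf=n}$. By Lemma~\ref{lnorm},~$f$ is irreducible over $\C(X)$. Its coefficients at~$Y^n$ and~$Y^{n-1}$ are coprime, since the first is ${(X-\rho)^m}$ and the second equals~$1$ at ${X=\rho}$. Hence~$f$ is absolutely irreducible. As ${\C(\CC)=\C(x,y)}$, the smooth projective model of the plane curve ${f=0}$ is a model of~$\CC$ over~$\L$, with function field $\L(x,y)$, on which~$x$ defines the given covering.

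Each coefficient of~$f$ is a linear combination of coefficients of~$\phi$, with integer multipliers whose absolute values add up to at most ${\sum_{i=0}^m(\rho+1)^i\le(\rho+2)^m}$. So~(\ref{erho}) and~(\ref{ezeta}) give
$$
\height(f)\le\height(\phi)+3m\log w\le\Lambda(h+1).
$$
This establishes~(\ref{epoly}) and completes the proof of Theorem~\ref{tmain}. \qed

\section{Comparison with Zverovich's Equations}
\label{szv}

According to the account in the last section of~\cite{BS10}, Zverovich~\cite{Zv87} works with an identity of the form
$$
\disc\Phi=\prod_{i=1}^\mu(T-\beta_i)^{e_i}\,\Psi(T)^2,
$$
where~$e_i$ is the total ramification over~$\beta_i$ and~$\Psi$ is an unknown polynomial. Bilu and Strambi point out that his proof of finiteness seems to have a gap, since another solution need not have the same ramification over the~$\beta_i$.

This identity allows a multiple root of~$\Psi$ to split, and a root of~$\Psi$ lying at a branch point to move away from it. Either event puts several roots of the discriminant into one small disc, and then~$A$ is no longer a deformation retract of~$\Omega$. Fixing all the multiplicities, as in~(\ref{esys}), excludes both events. We make no claim about the finiteness of the full solution set of either system; Theorem~\ref{tmain} does not require it.

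\end{document}
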